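\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{The cyclic and the bounded {\it Rat}-Splitting for Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a coalgebra $C$ over an arbitrary field $K$, we determine when the rational part is a direct summand of every cyclic $C^*$-module, and when it is a direct summand of every $C^*$-module in which it is bounded. Both answers come from one classification, which assumes splitting only for cyclic modules with simple rational part. An infinite dimensional colocal coalgebra has the cyclic splitting property exactly when $C^*$ is a $K[[z]]$-order in a finite dimensional division algebra over $K((z))$. For algebraically closed $K$, this means that $C$ is a quotient of the divided power coalgebra by a finite dimensional coideal. We also let the torsion vary. We solve the splitting problem for finitely generated $C^*$-modules for every closed subcategory comparable with the category of comodules, and for all closed subcategories when the coradical is finite dimensional.
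\end{abstract}

\maketitle

\section*{Introduction}

A full subcategory $\Aa$ of the category of left modules over a ring is \emph{closed} if it is stable under submodules, quotients and direct sums. Each module $M$ then has a largest submodule $\tau(M)$ in $\Aa$, its torsion part, and the splitting problem asks when $\tau(M)$ is a direct summand of $M$. For the usual torsion over a commutative domain, the problem was solved by Rotman \cite{Rot} for all modules and by Kaplansky \cite{K} for finitely generated ones. Two other classical versions concern cyclic modules, as in Teply \cite{T}, and modules whose torsion is bounded, as in Goodearl \cite{G1}.

If $C$ is a coalgebra, the right $C$-comodules form the closed subcategory of rational left $C^*$-modules, with torsion functor $\Rat$. N\u ast\u asescu and Torrecillas \cite{NT} proved that all modules split only if $C$ is finite dimensional. For finitely generated modules, Cuadra \cite{C} settled the cocommutative case. The main theorem of Iovanov's paper \cite{I1} says that an infinite dimensional colocal coalgebra has this \emph{finite splitting property} if and only if it is a chain coalgebra. Iovanov later removed the colocality assumption \cite[Theorem 3.8]{I3}: the finite splitting coalgebras are the triangular matrix coalgebras built from a serial coalgebra whose Ext quiver is a finite union of cycles, a finite dimensional coalgebra and a finite dimensional bicomodule.

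We classify coalgebras under a much weaker hypothesis, namely that $\Rat(M)$ splits off whenever $M$ is cyclic and $\Rat(M)$ is simple. Write $C$ as a direct sum of indecomposable injective left comodules, and let $D$ be the sum of the infinite dimensional summands. Our main result, Theorem \ref{weak}, shows that the hypothesis holds exactly when the Ext quiver of $C$ is locally finite, $D$ is a subcoalgebra, and $D^*$ is a product of orders in division algebras and of explicit matrix algebras which we call standard. Here $D$ need not be serial, $C^*$ need not be Noetherian, and there may be infinitely many simple comodules.

This solves the cyclic and the bounded splitting problems for all coalgebras (Theorems \ref{cyclic} and \ref{bounded}). The class found in \cite{I3} is the intersection of the two classes obtained. In the colocal case we find that cyclic splitting is left-right symmetric, and that over an algebraically closed field it already forces an infinite dimensional $C$ to be the divided power coalgebra modulo a finite dimensional coideal. This rests on a structure theorem for the almost finite coalgebras of \cite{I1}. Our method also applies to other torsion functors, which are treated in the last section. In particular, the main theorem of \cite{I1} holds without assuming that the torsion is the rational one (Corollary \ref{last}).

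Several ideas come from earlier work. Proposition \ref{key} develops the arguments with local modules in \cite[Propositions 1.2 and 3.3]{I1}. Triangular decompositions of splitting rings appear in \cite{G2}, \cite{FK} and \cite{I3}. A condition like \eqref{either} below occurs in the description of nonsingular semiperfect CS rings \cite{BJKL}; we use relative dimensions to turn it into a discrete valuation. The standard algebras of cycle type share their radical with a hereditary order, so they are particular B\"ackstr\"om orders \cite{RR}.

\section{Splitting Conditions}

Let $C$ be a coalgebra over a field $K$, let $R=C^*$, and let $J=C_0^\perp$ be the Jacobson radical of $R$. Modules are abstract left modules unless stated otherwise, and \emph{simple comodule} means simple rational module. We use the following standard facts on the finite topology, and their right-hand versions; see \cite{Br}, \cite[Ch.~IV]{Ga} and \cite{DNR}.

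The algebra $R$ is pseudocompact, and the pseudocompact modules are the duals of the left comodules. They have projective covers, and their finitely generated submodules are closed. A submodule is open if and only if it is closed of finite codimension, and the open submodules intersect in $0$. A module is rational if and only if its elements have open annihilators. Every homomorphism from a finitely generated pseudocompact module to a rational module has open kernel. Every open ideal contains a power of $J$, and a pseudocompact module killed by $J$ is a product of simple comodules. Isomorphisms of pseudocompact algebras are understood to be topological.

Fix a decomposition $C=\bigoplus_{i\in I}E_i$ into indecomposable injective left comodules. It gives primitive orthogonal idempotents $e_i$ with convergent sum $1$, and $R=\prod_{i,j}e_iRe_j$. Put $P_i=Re_i\cong E_i^*$. The algebra $e_iRe_i$ is local, its radical $e_iJe_i$ has finite codimension, and every proper submodule of $P_i$ lies in $Je_i$. Each simple comodule is isomorphic to $S_i=P_i/Je_i$ for a finite nonempty set of indices $i$. A pseudocompact module $U$ with $U/\overline{JU}$ finite dimensional is a quotient of a finite direct sum of modules $P_i$. As in \cite{I1}, we call $C$ \emph{colocal} if $R$ is local, and a \emph{chain coalgebra} if its left subcomodules form a chain. We call $C$ \emph{serial} if the closed submodules of each $Re_i$ and of each $e_iR$ form a chain.

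Put $J_2=\overline{J^2}$. The Ext quiver of $C$ is \emph{locally finite} if $Je_j/J_2e_j$ and $e_jJ/e_jJ_2$ are finite dimensional for all $j$. In this case $Je_j$ is finitely generated, and the right module $e_jJ$ is generated by finitely many elements of $\bigcup_he_jJe_h$. A rational module is \emph{bounded} if it is killed by an open ideal, that is, if it is a comodule over a finite dimensional subcoalgebra.

\begin{definition}
The coalgebra $C$ is (left) \emph{cyclic splitting} if $\Rat(M)$ is a direct summand of every cyclic module $M$. It is \emph{bounded splitting} if this holds for every module $M$ with $\Rat(M)$ bounded, and \emph{weakly splitting} if it holds for every cyclic module $M$ with $\Rat(M)$ simple.
\end{definition}

\begin{lemma}\label{cover}
Let $P$ be a finitely generated pseudocompact module and let $L\subseteq\overline{JP}$ be any submodule. If $\Ext^1_R(P/L,S)=0$ for all simple comodules $S$, then $L=0$. In particular, a finitely generated pseudocompact module $F$ with $\Ext^1_R(F,S)=0$ for all such $S$ is projective.
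\end{lemma}

\begin{proof}
If $L\neq0$, it has nonzero image in a finite dimensional rational quotient of $P$, so it maps onto a simple comodule $S$. By hypothesis this map extends to $P\to S$. The extension has open kernel, so it kills $\overline{JP}\supseteq L$, a contradiction. For the last assertion apply this to the projective cover of $F$, which is a direct summand of some $R^n$.
\end{proof}

The first case in the next proof follows \cite[Section 1]{I2}.

\begin{proposition}\label{quiver}
A weakly splitting coalgebra has a locally finite Ext quiver.
\end{proposition}

\begin{proof}
Note that a module killed by every $e_h$ has zero rational part. Suppose that $Je_i/J_2e_i$ is infinite dimensional. Then $P_i$ has a pseudocompact quotient $N$ with $JN=\prod_{n\geq0}T_n$, where the simple comodules $T_n$ are either all isomorphic or pairwise nonisomorphic.

In the first case $JN$ is semisimple, so $\bigoplus T_n$ lies in a maximal submodule $H$ of $JN$. As $H$ is not closed, the length two module $M=N/H$ is not rational, and $\Rat(M)=JN/H$. In the second case put $M=N/\bigoplus_{n\geq1}T_n$. Then $JM=T_0\oplus G$, where $G\neq0$ is killed by every $e_h$. Hence $M$ is not rational, and $\Rat(M)=\Rat(JM)=T_0$. In both cases $M$ is cyclic and indecomposable and $\Rat(M)$ is a proper simple submodule, a contradiction.

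It follows that all factors of $e_jJ/e_jJ_2=\prod_he_jJe_h/e_jJ_2e_h$ are finite dimensional. Suppose that infinitely many are nonzero. Then there are indices $h_0,h_1,\dots$ with the $S_{h_n}$ pairwise nonisomorphic, and quotients $M_n$ of $P_{h_n}$ with $JM_n\cong S_j$. Let $x_n\in M_n$ be the image of $e_{h_n}$ and put $x=(x_n)\in N=\prod M_n$. For any $r_n\in R$ we have $(\sum r_ne_{h_n})x=(r_nx_n)$. Hence $N=Rx$ and $Jx=\prod JM_n$. Choose a maximal submodule $H$ of $Jx$ containing $\bigoplus JM_n$, and put $M=N/(H+\bigoplus M_n)$. Then $JM\cong S_j$, while $M/JM\cong\prod S_{h_n}/\bigoplus S_{h_n}$ is killed by every $e_h$. So $\Rat(M)=JM$ is simple. It is not a direct summand, because every map $M\to S_j$ kills $JM$.
\end{proof}

The following fact is known (see \cite{Rad}, \cite{I2}); we include the short argument.

\begin{lemma}\label{radical}
If the Ext quiver of $C$ is locally finite, then rational modules are closed under extensions.
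\end{lemma}

\begin{proof}
Each $S_i$ is finitely presented, hence so is each finite dimensional rational module. Thus open left ideals are finitely generated. Let $N$ and $M/N$ be rational and let $x\in M$. The left ideal $U=\{r\mid rx\in N\}$ is open, and the map $U\to N$, $r\mapsto rx$, has open kernel. So $x$ has open annihilator.
\end{proof}

Given a closed subcategory $\Aa$, we call its objects \emph{torsion}, and we call $F$ \emph{torsion-free} if $\tau(F)=0$.

\begin{definition}
A closed subcategory $\Aa$ is \emph{admissible} if it contains the rational modules, is closed under extensions, and satisfies $\Ext_R^1(F,S)=0$ for all cyclic torsion-free modules $F$ and all simple comodules $S$. It is \emph{strongly admissible} if this vanishing holds for all finitely generated torsion-free $F$.
\end{definition}

In a nonsplit extension $0\to S\to M\to F\to0$ with $S$ and $F$ as above, we have $\tau(M)=S$, and any lifts of generators of $F$ generate $M$. So the vanishing condition says exactly that $\tau(M)$ splits off when it is a simple comodule and $M$ is cyclic (respectively, finitely generated). By Proposition \ref{quiver} and Lemma \ref{radical}, \emph{if $C$ is weakly splitting, then the rational modules form an admissible subcategory}.

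\begin{proposition}\label{key}
Let $\Aa$ be admissible and let $F$ be torsion-free.\\
(i) If $0\neq x\in e_iF$, then $P_i\to Rx$, $r\mapsto rx$, is an isomorphism.\\
(ii) Each $P_i$ is torsion or torsion-free. In the second case it is uniform and infinite dimensional, and all its proper quotients are torsion.\\
(iii) If $i\neq j$, $x\in e_iF$, $y\in e_jF$ and $Rx\cap Ry\neq0$, then $Rx\subseteq Ry$ or $Ry\subseteq Rx$.
\end{proposition}

\begin{proof}
(i) The kernel lies in $Je_i$, so Lemma \ref{cover} applies.

(ii) By (i), no proper quotient of $P_i$ has a nonzero torsion-free quotient. Since $\Aa$ is closed under extensions, all proper quotients are torsion, and $\tau(P_i)$ is $0$ or $P_i$. Suppose that $\tau(P_i)=0$. Then $P_i$ is not rational, so it is infinite dimensional. If $L\cap L'=0$ in $P_i$ and $L'\neq0$, then $L$ embeds in the torsion module $P_i/L'$, so $L=0$.

(iii) The module $P_i\oplus P_j$ is cyclic. Let $L$ be the kernel of its map onto $Rx+Ry$. Then $L\neq0$, so by Lemma \ref{cover} some $(a,b)\in L$ has, say, $a\notin Je_i$. Thus $Ra=P_i$ and $Rx=Rax=Rby\subseteq Ry$.
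\end{proof}

\section{Orders and Standard Algebras}

\begin{definition}
A \emph{local order} is a $K$-algebra without zero divisors which is a free module of finite rank over a central subalgebra $K[[z]]$. It carries the $z$-adic topology.
\end{definition}

If $\Lambda$ is a local order, then $\Lambda[z^{-1}]$ is a finite dimensional domain over $K((z))$, hence a division algebra. So every nonzero one-sided ideal of $\Lambda$ contains a power of $z$ and is open. Also, $\Lambda$ is local, being pseudocompact with no nontrivial idempotents. Following \cite{I1}, a coalgebra is \emph{left almost finite} if all its proper left subcomodules are finite dimensional.

\begin{theorem}\label{order}
An infinite dimensional coalgebra $C$ is left almost finite if and only if $R$ is a local order. In particular, this property is left-right symmetric. If $K$ is algebraically closed, it holds if and only if $R$ is isomorphic to an open subalgebra of $K[[t]]$, that is, $C$ is a quotient of the divided power coalgebra by a finite dimensional coideal.
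\end{theorem}

\begin{proof}
If $R$ is a local order and $L$ is a proper left subcomodule, then $L^\perp\neq0$ has finite codimension, so $L$ is finite dimensional.

Conversely, let $C$ be left almost finite. For $a\neq0$ the left ideal $Ra$ is closed and nonzero, hence open. In particular $Ra$ is infinite dimensional, so the left annihilator of $a$ has infinite codimension and must be $0$. Thus $R$ is a domain. It is therefore local, and $J\neq0$.

Take any $0\neq x\in J$. Since $x^n\to0$ and $x$ is not nilpotent, $R$ contains the power series algebra $K[[x]]$, and the open left ideals $Rx^n$ form a basis of neighborhoods of $0$. Let $b_1,\dots,b_d$ lift a basis of $R/Rx$. Right multiplication by $x^m$ identifies $R/Rx$ with $Rx^m/Rx^{m+1}$, so the $b_lx^m$ with $m<n$ give a basis of $R/Rx^n$. Passing to the limit, we get
\begin{equation}\label{free}
R=b_1K[[x]]\oplus\dots\oplus b_dK[[x]].
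\end{equation}
Left multiplication now embeds $R$ in $M_d(K[[x]])$, so $R$ satisfies a polynomial identity. By Rowen's theorem \cite{Row}, every nonzero ideal of a semiprime PI algebra contains a nonzero central element. Choose such an element $z\in J$. Then \eqref{free} with $x=z$ shows that $R$ is a local order.

Let $K$ be algebraically closed. Every finite extension of $K((z))$ has trivial Brauer group \cite[Ch.~X, \S7]{S}, so $R[z^{-1}]$ is a field. The integral closure of $K[[z]]$ in this field is a complete discrete valuation ring, finite over $K[[z]]$ \cite[Ch.~II, \S2]{S}. Its residue field is $K$, so it has the form $K[[t]]$, and $z^nK[[t]]\subseteq R\subseteq K[[t]]$ for some $n$. Conversely, an open subalgebra of $K[[t]]$ is free of finite rank over $K[[t^n]]$ for large $n$.
\end{proof}

The second family of algebras is built from one of the following sets of data.
\begin{itemize}
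\item \emph{Cycle type.} Here $\Sigma=\{1,\dots,r\}$, and $\Oo$ is a complete, possibly noncommutative, discrete valuation algebra. This means that $\Oo$ is a domain with an ideal $\mm=\pi\Oo=\Oo\pi\neq0$ such that $\Oo/\mm$ is a finite dimensional division algebra and $\Oo=\varprojlim\Oo/\mm^n$. These algebras $\Oo$ are the duals of the infinite dimensional chain coalgebras; see \cite[Section 2]{I1}.
\item \emph{Ray type} and \emph{line type.} Here $\Sigma=\NN$ and $\Sigma=\ZZ$, respectively, $\Oo$ is a finite dimensional division algebra, and $\mm=0$.
\end{itemize}

\begin{definition}
Let $s:\Omega\to\Sigma$ be a surjection with finite fibers. For each $i\in\Omega$ choose a $K$-subalgebra $\Oo_i$ of $\Oo$ containing $\mm$, with $\Oo_i=\Oo$ unless $i$ is alone in its fiber. The associated \emph{standard algebra} consists of all matrices $(a_{ij})_{i,j\in\Omega}$ over $\Oo$ such that
$$a_{ii}\in\Oo_i\ \text{ for all }i,\qquad a_{ij}\in\mm\ \text{ whenever }s(i)<s(j).$$
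It is \emph{full} if $\Oo_i=\Oo$ for all $i$.
\end{definition}

Each entry of a product of two such matrices is a finite sum. A standard algebra is pseudocompact in the product of the $\mm$-adic topologies. We take its diagonal matrix units as the idempotents $e_i$. For a local order the only $e_i$ is $1$.

\begin{lemma}\label{rows}
Let $\Lambda$ be a local order or a standard algebra.\\
(i) Each $\Lambda e_j$ is infinite dimensional, and all nonzero submodules of $\Lambda e_j$ and of $e_j\Lambda$ are open. Hence these modules are Noetherian, and the coalgebra dual to $\Lambda$ has a locally finite Ext quiver.\\
(ii) For every $a\in e_j\Lambda$ there is an index $h$ with $a\in ae_h\Lambda$.\\
(iii) If $\Lambda$ is full standard, its dual coalgebra is serial.
\end{lemma}

\begin{proof}
Only standard algebras need an argument. Let $Q$ be the division ring of fractions of $\Oo$ and let $\epsilon_{ij}$ be the matrix units. Give a \emph{monomial} $q\epsilon_{ij}$, $q\in Q^\times$, the degree $r\nu(q)+s(i)-s(j)$ in cycle type, where $\nu$ is the valuation with $\nu(\pi)=1$, and the degree $s(i)-s(j)$ otherwise. Degrees add in nonzero products. The monomials in $\Lambda$ have degree at least $0$. Conversely, $\Lambda$ contains all monomials of positive degree and all off-diagonal monomials of degree $0$.

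Let $g=q\epsilon_{jh}\in\Lambda$ be a monomial. For a row $a\in e_j\Lambda$ we have $a=gb$, where $b=\sum_lq^{-1}a_{jl}\epsilon_{hl}$. If $g$ is a term of least degree of $a$, then the diagonal entry of $b$ is $1$ and $b\in\Lambda$. This proves (ii). We also have $b\in\Lambda$ if all terms of $a$ have degree greater than $\deg g$. Such rows form an open subspace of $e_j\Lambda$, so $g\Lambda$ is open. Every nonzero submodule of $e_j\Lambda$ contains a monomial, and the same reasoning applies to columns. The columns are infinite dimensional by construction, so (i) follows.

If $\Lambda$ is full, it contains all monomials of degree $0$. Then the submodules generated by two monomials in one row, or in one column, are comparable. A closed submodule of $e_j\Lambda$ or $\Lambda e_j$ is the closed span of its monomials, which gives (iii).
\end{proof}

Return to an arbitrary coalgebra $C$ and put
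$$I'=\{i\mid\dim E_i=\infty\},\quad D=\bigoplus_{i\in I'}E_i,\quad e=\sum_{i\in I'}e_i,\quad f=1-e.$$
Since $D^\perp=Rf$, the subspace $D$ is a subcoalgebra if and only if $fRe=0$. This says that $\Hom_R(P_h,P_i)=0$ for $h\notin I'$ and $i\in I'$, so it does not depend on the chosen decomposition. When it holds, $D^*\cong eRe=Re$. We allow $D=0$, and correspondingly empty products of algebras.

\begin{theorem}\label{suff}
Assume that the Ext quiver of $C$ is locally finite and that $D$ is a subcoalgebra. Let $M$ be a module with $\Rat(M)$ bounded. Then $\Rat(M)$ is a direct summand of $M$ in each of the following cases:\\
(a) $D$ is serial;\\
(b) $D^*$ is a product of local orders and standard algebras, and $M$ is cyclic.
\end{theorem}

\begin{proof}
Put $F=M/\Rat(M)$. By Lemma \ref{radical}, $\Rat(F)=0$. It suffices to prove $\Ext^1_R(F,S)=0$ for each simple comodule $S$. Indeed, the vanishing passes to products of copies of $S$. These are semisimple, so it passes to direct sums of copies of $S$, and a bounded module has a finite filtration with such factors. Now $\Ext_R^1(F,S_j)\cong\Tor^R_1(e_jR/e_jJ,F)^*$. So we must show that the multiplication map
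$$\mu:e_jJ\otimes_RF\longrightarrow F$$
is injective for every $j$.

Put $A=eRe$, $J_A=eJe$, $X=eRf$ and $T=\sum_{h\notin I'}Re_hR$. The ideal $X$ has square zero, so $X\subseteq J$. For $h\notin I'$ the module $P_h$ is rational, so $e_hF=0$. Thus $TF=0$. In case (b) we may take the $e_i$, $i\in I'$, to be the distinguished idempotents of the factors of $A$. In both cases every nonzero submodule of $P_h$, $h\in I'$, is open. In (b) this is Lemma \ref{rows}. In (a), a nonzero cyclic submodule contains each open submodule in which it is not contained.

Recall that $e_jJ$ is generated by finitely many elements of the spaces $e_jJe_h$. If $j\notin I'$, these spaces vanish for $h\in I'$, so $e_jJ\otimes_RF=0$. If $j\in I'$, we obtain, with sums taken algebraically,
\begin{equation}\label{gen}
e_jJ=\sum_{h\in I'}e_jJ_Ae_hR+e_jJT.
\end{equation}
We claim that each element of $e_jJ\otimes_RF$ has the form $g\otimes y$, with $h\in I'$, $g\in e_jJ_Ae_h$ and $y\in e_hF$. This will finish the proof: if $gy=0$ and $g\neq0$, then $Ry$ is a proper quotient of $P_h$, hence rational, and so $y=0$.

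In case (a) we have $e_jJ_A=gA$ for some $g\in e_jJ_Ae_h$. Indeed, if $e_jJ_A\neq0$, any such $g$ outside a maximal open submodule of $e_jJ_A$ will do. By \eqref{gen}, $e_jJ=gR+e_jJT$, and the claim follows.

In case (b) write $F=Rx$. Every element of $e_jJ\otimes_RF$ is $a\otimes x$ with $a\in e_jJ$. Multiplying \eqref{gen} by $f$ gives $e_jX\subseteq\sum_{h\in I'}e_jJ_Ae_hX+e_jJT$ for all $j\in I'$. Repeated substitution yields
$$e_jX\subseteq e_jJ_A^nX+e_jJT\qquad\text{for all }n\geq1.$$
By Lemma \ref{rows} there are $h\in I'$, $g\in e_jJ_Ae_h$ and $n\geq1$ with $ae\in gA$ and $e_jJ_A^n\subseteq gA$. (If $ae=0$, take any nonzero $g$ in some $e_jJ_Ae_h$, or $g=0$ when $e_jJ_A=0$.) Therefore $a=ae+af\in gR+e_jJT$, and the claim follows again.
\end{proof}

\section{The General Case}

Let $\Aa$ be an admissible subcategory. We now let $I'$ be the set of $i$ for which $P_i$ is torsion-free, and again put $e=\sum_{i\in I'}e_i$ and $f=1-e$. For the rational torsion this agrees with the previous notation.

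Let $H$ be the injective hull, among all modules, of some $P_i$ with $i\in I'$. It is uniform and torsion-free. Put $\Omega=\{j\in I\mid e_jH\neq0\}$. By Proposition \ref{key}, $\Omega$ consists of those $j\in I'$ for which the injective hull of $P_j$ is isomorphic to $H$. So the sets $\Omega$ partition $I'$, and $e_jRe_i=0$ whenever $i\in\Omega$ and $j\notin\Omega$. Therefore
\begin{equation}\label{blocks}
fRe=0,\qquad eRe=\prod_\Omega A_\Omega,\qquad\text{where }A_\Omega=\prod_{i,j\in\Omega}e_iRe_j.
\end{equation}

Fix $H$ and $\Omega$. By a \emph{lattice} we mean a submodule $Rx\cong P_j$ with $0\neq x\in e_jH$ for some $j$. Let $W$ be the sum of all lattices, a fully invariant submodule of $H$. Let $Q=\End_R(W)$, acting on the right. Then $Q$ is a division algebra. Indeed, a nonzero kernel of an endomorphism meets every lattice, so it contains every lattice by Proposition \ref{key}(i). An injective endomorphism of $W$ extends to an injective endomorphism of the indecomposable injective module $H$. This is an automorphism, and its inverse preserves $W$.

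Choose $0\neq v_i\in e_iH$ for each $i\in\Omega$. Injectivity of $H$ gives $e_iH=v_iQ$. Send $a\in e_iRe_j$ to the element $q\in Q$ with $av_j=v_iq$. This respects products and identifies $e_iRe_j$ with the subspace
$$\Lambda_{ij}=\{q\in Q\mid v_iq\in Rv_j\}.$$
By Proposition \ref{key}(iii), lattices generated by elements of $e_iH$ and $e_jH$ are comparable when $i\neq j$. Thus
\begin{equation}\label{either}
q\in\Lambda_{ij}\quad\text{or}\quad q^{-1}\in\Lambda_{ji}\qquad(i\neq j,\ q\in Q^\times).
\end{equation}

\begin{lemma}\label{open}
If $|\Omega|\geq2$ and $l\in\Omega$, then every nonzero submodule of $P_l$ is open.
\end{lemma}

\begin{proof}
Identify $P_l$ with $Rv_l$. It suffices to show that $Ry$ is open when $0\neq y\in e_jP_l$.

We first show that $e_mRy\neq0$ for some $m\neq j$. Otherwise $P_j=e_jRe_j$. As this is infinite dimensional, there is $0\neq a\in e_jJe_j$. Take $m\in\Omega\setminus\{j\}$. Then $\Lambda_{mj}=0$, so $\Lambda_{jm}=Q$ by \eqref{either}. Hence $0\neq e_jRe_m=a^ne_jRe_m\subseteq J^n$ for all $n$, which contradicts $\bigcap J^n=0$.

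Choose $0\neq y'\in e_mRy$ with $m\neq j$, and an open submodule $U$ of $P_l$ with $y'\notin U$. Let $x\in e_hU$ for some $h$. Since $h$ differs from $j$ or from $m$, the module $Rx$ is comparable with $Ry$ or with $Ry'$. It contains neither, so $x\in Ry$. Finally, $Ry$ is closed and $\sum_he_hU$ is dense in $U$, so $U\subseteq Ry$.
\end{proof}

\begin{proposition}\label{standard}
If $|\Omega|\geq2$, then $A_\Omega$ is a standard algebra with diagonal matrix units $e_i$, and $s(i)=s(j)$ if and only if $P_i\cong P_j$.
\end{proposition}

\begin{proof}
By Lemma \ref{open}, the intersection of two lattices has finite codimension in both. Define
$$[L:L']=\dim L/(L\cap L')-\dim L'/(L\cap L').$$
We have $[L:L'']=[L:L']+[L':L'']$, and $[Lq:L'q]=[L:L']$ for $q\in Q^\times$. It follows that $w(q)=[L:Lq]$ does not depend on $L$ and defines a homomorphism $w:Q^\times\to\ZZ$. Set $w(0)=\infty$. Fix a lattice $L_0$ and put $d_i=[L_0:Rv_i]$. Then $[Rv_j:Rv_iq]=d_i-d_j+w(q)$. Comparable lattices satisfy $L'\subseteq L$ exactly when $[L:L']\geq0$, so
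\begin{equation}\label{val}
\Lambda_{ij}=\{q\mid w(q)\geq d_j-d_i\}\qquad(i\neq j).
\end{equation}

Put $\Oo=\{q\mid w(q)\geq0\}$ and $\mm=\{q\mid w(q)>0\}$. If $w(Q^\times)=c\ZZ$ with $c>0$, multiply the $v_i$ by elements of $Q^\times$ to arrange that $0\leq d_i<c$. Whether or not $w$ is trivial, \eqref{val} now says that for $i\neq j$
$$\Lambda_{ij}=\Oo\ \text{ if }d_i\geq d_j,\qquad\Lambda_{ij}=\mm\ \text{ if }d_i<d_j.$$
Since $|\Omega|\geq2$, the set $\Oo$ is one of the subspaces $\Lambda_{ij}$. Hence it is a valuation subalgebra of $Q$, with maximal ideal $\mm$. For $j\neq i$ we have $\Lambda_{ij}\Lambda_{ji}\subseteq\Lambda_{ii}\subseteq\Oo$. So the algebra $\Oo_i=\Lambda_{ii}$ contains $\mm$, and it equals $\Oo$ if $d_j=d_i$ for some $j\neq i$.

If $d_i=d_j$, then $Rv_i=Rv_j$ and $P_i\cong P_j$. Conversely, if $P_i\cong P_j$, then $Rv_j=Rv_iq$ for some $q$, so $d_j-d_i\in w(Q^\times)$ and $d_i=d_j$. In particular $i\mapsto d_i$ has finite fibers. We take this map as $s$, after renumbering its image in increasing order. It remains to identify the image, the algebra $\Oo$ and the topology.

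Suppose first that $w(Q^\times)=c\ZZ\neq0$. The image of $s$ is finite. Choose $\pi$ with $w(\pi)=c$, so that $\mm=\pi\Oo=\Oo\pi$. As a nonunit of $\Lambda_{jj}$, the element $\pi$ lies in $e_jJe_j$. The submodules $P_j\pi^n\subseteq J^ne_j$ are open by Lemma \ref{open}, so they form a basis of neighborhoods of $0$ in $P_j$. Thus the pseudocompact topology of each $\Lambda_{ij}$ is given by the subspaces $\Lambda_{ij}\pi^n$. It follows that $\Oo/\mm$ is finite dimensional and that $\Oo$ is complete. So $A_\Omega$ is of cycle type.

Suppose now that $w$ is trivial, so $\Oo=Q$ and $\mm=0$. For $0\neq q\in\Lambda_{ii}$ the inclusion $Rv_iq\subseteq Rv_i$ has codimension $0$. Hence $e_iRe_i$ is a division algebra, and so it is finite dimensional. If $d_i$ were maximal, $P_i$ would be the finite sum of the spaces $e_hRe_i\cong e_iRe_i$ with $d_h=d_i$, contrary to $\dim P_i=\infty$. So the set of all $d_i$ is unbounded above, and it is order isomorphic to $\NN$ or $\ZZ$. Choose indices with $d_j<d_i<d_m$. Then $Rv_m\subseteq Rv_j$ and $e_iRv_m=0$. Thus $Q\cong e_iRv_j$ embeds in the finite dimensional space $Rv_j/Rv_m$, and $A_\Omega$ is of ray or line type.
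\end{proof}

\begin{proposition}\label{structure}
If $\Aa$ is admissible, then $fRe=0$ and $eRe$ is a product of infinite dimensional local left Ore domains and standard algebras. If $\Aa$ is strongly admissible, then $eRe$ is a product of full standard algebras.
\end{proposition}

\begin{proof}
If $\Omega=\{i\}$, then $A_\Omega=e_iRe_i=P_i$ is a local subring of $Q$. It is infinite dimensional and uniform as a left module, hence a left Ore domain. The first assertion follows from \eqref{blocks} and Proposition \ref{standard}.

The Morita equivalence between $R$ and the pseudocompact algebra $M_2(R)$ preserves rational modules and finitely generated modules. So it takes a strongly admissible subcategory to an admissible one. The sets $\Omega$ become $\Omega\times\{1,2\}$, and the indices $(i,1)$, $(i,2)$ give isomorphic projectives. By Proposition \ref{standard}, $M_2(A_\Omega)$ is standard and no index is alone in its fiber, so it is full. Its corner $A_\Omega$, indexed by $\Omega\times\{1\}$, is then full standard too.
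\end{proof}

We return to the rational torsion, with $D$ as in Section 2.

\begin{theorem}\label{weak}
The following are equivalent for a coalgebra $C$.\\
(i) $C$ is weakly splitting.\\
(ii) $\Rat(M)$ splits off in every cyclic module $M$ in which it is bounded.\\
(iii) The Ext quiver of $C$ is locally finite, $D$ is a subcoalgebra, and $D^*$ is a product of local orders and standard algebras.
\end{theorem}

\begin{proof}
Theorem \ref{suff} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. Assume (i). By Section 1 the Ext quiver is locally finite and the rational modules form an admissible subcategory, so Proposition \ref{structure} applies. If $\Omega=\{i\}$, all proper quotients of $A_\Omega=P_i$ are rational by Proposition \ref{key}(ii). So all nonzero left ideals of $A_\Omega$ are open, and $A_\Omega$ is a local order by Theorem \ref{order}.
\end{proof}

\begin{theorem}\label{cyclic}
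A coalgebra $C$ is cyclic splitting if and only if
$$C^*\cong\begin{pmatrix}A&X\\0&B\end{pmatrix},$$
where $A$ is a finite product of local orders and standard algebras of cycle type, $B$ is a finite dimensional algebra and $X$ is a finite dimensional $A$-$B$-bimodule.
\end{theorem}

\begin{proof}
Let $C$ be cyclic splitting. As in \cite[Proposition 1.3]{I1}, the rational part of the cyclic module $\prod_{i\in I}S_i$ is cyclic, hence finite dimensional, and it contains $\bigoplus S_i$. So $I$ is finite and $Rf$ is finite dimensional. Theorem \ref{weak} gives the stated form.

Conversely, such an algebra is semilocal and left Noetherian by Lemma \ref{rows}. Hence $J/J^2$ is finite dimensional, and condition (iii) of Theorem \ref{weak} holds with $D^*=A$. The rational part of a cyclic module is finitely generated, hence bounded, so it splits off.
\end{proof}

\begin{theorem}\label{bounded}
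The following are equivalent for a coalgebra $C$.\\
(i) $C$ is bounded splitting.\\
(ii) $\Rat(M)$ splits off in every finitely generated module $M$ in which it is simple.\\
(iii) The Ext quiver of $C$ is locally finite, $D$ is a subcoalgebra, and $D^*$ is a product of full standard algebras.\\
(iv) The Ext quiver of $C$ is locally finite and $D$ is a serial subcoalgebra.
\end{theorem}

\begin{proof}
Clearly (i)$\Rightarrow$(ii). Under (ii), Section 1 shows that the Ext quiver is locally finite and that the rational modules form a strongly admissible subcategory. So Proposition \ref{structure} gives (iii). Lemma \ref{rows} gives (iii)$\Rightarrow$(iv), and Theorem \ref{suff} gives (iv)$\Rightarrow$(i).
\end{proof}

Since cyclic splitting makes $R$ left Noetherian, finite splitting is equivalent to cyclic and bounded splitting together. Thus the last two theorems recover \cite[Theorem 3.8]{I3}. Neither property implies the other. The coalgebras dual to
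$$K[[t^2,t^3]]\qquad\text{and, for }K=\mathbb R,\qquad
\begin{pmatrix}\mathbb R+t\mathbb C[[t]]&t\mathbb C[[t]]\\ \mathbb C[[t]]&\mathbb R+t\mathbb C[[t]]\end{pmatrix}$$
are cyclic splitting, but they have $D=C$ and are not serial. The coalgebra dual to the lower triangular $\ZZ\times\ZZ$ matrices over $K$ is bounded splitting but not cyclic splitting. So is every infinite dimensional left and right semiperfect coalgebra, for which $D=0$. Over an algebraically closed field every standard algebra is full, so the only nonserial factors in Theorem \ref{weak} are the proper open subalgebras of $K[[t]]$.

\begin{corollary}\label{colocal}
For an infinite dimensional colocal coalgebra $C$ the following are equivalent: $C$ is weakly splitting; $C$ is left cyclic splitting; $C$ is right cyclic splitting; $C^*$ is a local order. If $K$ is algebraically closed, they hold if and only if $C$ is a quotient of the divided power coalgebra by a finite dimensional coideal. Moreover, over any field, $C$ is bounded splitting if and only if it is a chain coalgebra.
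\end{corollary}

\begin{proof}
Here $|I|=1$ and $D=C$. A standard algebra with one index is a local order, by Lemma \ref{rows}(i) and Theorem \ref{order}. Now apply Theorems \ref{order}, \ref{weak}, \ref{cyclic} and \ref{bounded}.
\end{proof}

\section{Other Closed Subcategories}

A closed subcategory $\Aa$ has the \emph{cyclic} (respectively, \emph{finite}) \emph{splitting property} if $\tau(M)$ is a direct summand of every cyclic (respectively, finitely generated) module $M$. Either property makes $\Aa$ closed under extensions. Indeed, let $N$ and $M/N$ be torsion, let $x\in M$, and write $Rx=\tau(Rx)\oplus F$. Then $F$ is a torsion-free quotient of $Rx/(Rx\cap N)$, so $F=0$.

Recall that a module is \emph{singular} if all its elements have essential annihilators, and \emph{nonsingular} if it has no nonzero singular submodule. Over a left nonsingular ring the singular modules form a closed subcategory which is closed under extensions \cite{G1}.

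\begin{theorem}\label{large}
Let $\Aa$ be a closed subcategory containing the simple comodules. Then $\Aa$ has the cyclic splitting property if and only if there is an idempotent $e\in R$ such that, with $f=1-e$ and $A=eRe$:\\
(a) $fRe=0$, and $eRf$ is a singular $A$-module;\\
(b) $A$ is a product of infinite dimensional local left Ore domains and standard algebras of cycle or ray type;\\
(c) $\Aa=\{M\mid eM\text{ is a singular }A\text{-module}\}$.\\
It has the finite splitting property if and only if this holds with all factors in (b) full standard algebras of cycle or ray type. In these cases all cyclic (respectively, finitely generated) torsion-free modules are projective.
\end{theorem}

\begin{proof}
Suppose that $\Aa$ has the cyclic (finite) splitting property. It is closed under extensions, so it contains all rational modules and is (strongly) admissible. Take $e$ as in Proposition \ref{structure}. The module $A=Re=\prod_{i\in I'}P_i$ is torsion-free. The summand $\tau(R)$ is closed and contains $P_h$ for $h\notin I'$, so $Rf$ is torsion. Likewise $\tau(R/J)$ is closed and contains the dense submodule $\bigoplus S_i$. Hence all modules killed by $J$ are torsion.

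We claim that a submodule $L\subseteq A$ with $A/L$ torsion-free is closed. The module $L/JL=\tau(A/JL)$ is a summand of a cyclic module, so $L=Rx+JL$ for some $x\in L$. Thus $L\subseteq Rx+J^n$ for all $n$. As $Rx$ is closed, $L=Rx$, proving the claim.

Put $N=\bigoplus_{i\in I'}P_i$. It is dense in $A$, so by the claim $A/N$ has no nonzero torsion-free quotient. Thus $A/N$ is torsion. If $L$ is an essential left ideal of $A$, the image of each $P_i$, $i\in I'$, in $A/L$ is torsion by Proposition \ref{key}(ii), so $A/L$ is torsion. Conversely, if $A/L$ is torsion, then $L$ is essential, because $A$ is torsion-free. So a module over $A=R/Rf$ is torsion exactly when it is singular. For any $M$, the subspace $eM$ is a submodule, and $M/eM$ is a quotient of a direct sum of copies of $Rf$. This proves (c), and (c) applied to $Rf$ proves (a).

It remains to exclude factors of line type. In such a factor, choose a row $a$ with infinitely many nonzero entries. Every nonzero element of $Aa$ has infinitely many nonzero columns, so $Aa\cap N=0$. This is impossible, since $N$ is essential.

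Conversely, assume (a)--(c). If an element $a$ of a factor $\Lambda$ has $e_ja\neq0$, then right multiplication by $a$ is injective on $\Lambda e_j$. Hence each factor, and also $A$, is left nonsingular and has no nonzero finite dimensional left ideal. In particular, rational modules over these algebras are singular, and $\Aa$ is closed under extensions. By (a), $Rf$ is torsion, so a torsion-free module is killed by $f$ and is a nonsingular $A$-module. Since $A=Re$ is projective over $R$, it suffices to prove the following: if $A^n/L$ is nonsingular, and either $n=1$ or all factors are full standard, then $L$ is a summand of $A^n$.

Write $A=\prod A_\alpha$ and $L_\alpha=A_\alpha L$. The module $(\prod L_\alpha)/L$ is killed by the essential ideal $\bigoplus A_\alpha$, so $L=\prod L_\alpha$. Each $A_\alpha^n/L_\alpha$ is nonsingular over $A_\alpha$, so we may assume that there is one factor. For an Ore domain and $n=1$, we have $L=0$ or $L=A$. For a standard algebra we first show that $L$ is closed. In cycle type $A$ is Noetherian. In ray type each $e_jA^n$ is finite dimensional, so $e_j\overline L=e_jL$, and $\overline L/L$ is killed by $\bigoplus_jAe_j$. This left ideal is essential, since it contains every $e_jA$. Hence $\overline L=L$.

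Now $F=A^n/L$ is pseudocompact and $\Rat(F)=0$. By Lemma \ref{rows} and the proof of Theorem \ref{suff}, applied to the coalgebra dual to $A$, we have $\Ext^1_A(F,S)=0$ for all simple comodules $S$. So $F$ is projective by Lemma \ref{cover}.
\end{proof}

We finally allow simple comodules to be torsion-free. For a pseudocompact right module $Y$, let $Y^\circ$ be its continuous dual, a rational left module.

\begin{theorem}\label{all}
Let $\Aa$ be a closed subcategory. Assume that $C_0$ is finite dimensional or that $\Aa$ consists of rational modules. Put $I_\Aa=\{i\mid S_i\in\Aa\}$, $u=\sum_{i\in I_\Aa}e_i$, $v=1-u$, $R'=uRu$ and $Y=vRu$. Then $\Aa$ has the finite splitting property if and only if:\\
(a) $I_\Aa$ is finite, $uRv=0$, and $v$ kills every module in $\Aa$;\\
(b) as a category of modules over $R'\cong R/vR$, $\Aa$ is one of the subcategories with the finite splitting property listed in Theorem \ref{large};\\
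(c) every finite dimensional $R'$-submodule of $Y^\circ$ is projective.
\end{theorem}

\begin{proof}
Assume the finite splitting property. If $\Aa$ consists of rational modules, the torsion part of the cyclic module $\prod_{i\in I_\Aa}S_i$ is finite dimensional. So $I_\Aa$ is finite under either hypothesis. For $i\notin I_\Aa$, each nonzero quotient of $P_i$ is indecomposable and not torsion, hence torsion-free. So no $S_j$ with $j\in I_\Aa$ is a subquotient of $P_i$, which gives $uRv=0$. Also $e_iM=0$ for all $M\in\Aa$. Since $I$ is finite or $M$ is rational, $vM=0$. This proves (a), and (b) follows.

Note that when $uRv=0$, the subspace $vM$ is a submodule of any module $M$, and $M/vM\cong uM$. Let $N$ be a finite dimensional $R'$-submodule of $Y^\circ=u(vR)^\circ$, and put $F=RN\subseteq(vR)^\circ$. No nonzero submodule of $(vR)^\circ$ is killed by $v$, so $F$ is torsion-free. It is finitely generated and $uF=N$. An $R'$-extension of $N$ by a simple comodule pulls back along $F\to F/vF$ to an extension which splits by hypothesis. Multiplying by $u$ shows that the original extension splits. So $N$ is projective over $R'$ by Lemma \ref{cover}, proving (c).

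Conversely, assume (a)--(c). We first show that all $R'$-submodules of products of copies of $Y^*=\Hom_K(Y,K)$ are projective. Let $p$ be the sum of those $e_i$, $i\in I_\Aa$, for which $R'e_i$ is finite dimensional and has only projective submodules. A nonzero map from any $R'e_j$ to such an $R'e_i$ has projective image, so it is injective. Hence $(u-p)R'p=0$, and $B=pR'p=R'p$ is a finite dimensional hereditary quotient algebra of $R'$, whose projective modules are projective over $R'$. By (c), $Y^\circ$ is a directed union of projective $B$-modules. So $Y=(Y^\circ)^*$ is an injective right $B$-module, and $Y^*$ is flat. Over a finite dimensional algebra, products of flat modules are projective. As $B$ is hereditary, the assertion follows.

Let $M$ be finitely generated. By (a) and (b), $\Aa$ is closed under extensions, so $F=M/\tau(M)$ is torsion-free. By Theorem \ref{large}, the $R'$-module $uF$ is the direct sum of a torsion module $N$ and a projective module. Consider the $R'$-linear map
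$$N\longrightarrow\Hom_K(Y,vF),\qquad x\longmapsto(y\mapsto yx).$$
Its kernel is a torsion $R$-submodule of $F$, hence $0$. Thus $N$ embeds in a product of copies of $Y^*$, and $uF$ is projective over $R'$. The sequence $0\to\tau(M)\to uM\to uF\to0$ therefore splits. Composing a retraction $uM\to\tau(M)$ with $M\to M/vM\cong uM$ shows that $\tau(M)$ is a summand of $M$.
\end{proof}

For the finite splitting property, these two theorems leave aside only the case where $C_0$ is infinite dimensional and $\Aa$ is incomparable with the category of rational modules. For colocal coalgebras they strengthen the main theorem of \cite{I1} as follows.

\begin{corollary}\label{last}
Let $C$ be colocal, and let $\Aa$ be a closed subcategory different from $0$ and from the category of all modules. Then $\Aa$ has the finite splitting property if and only if $C$ is an infinite dimensional chain coalgebra and $\Aa$ is the category of rational modules.
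\end{corollary}

\begin{proof}
As $R$ is local, $\Aa$ contains the unique simple module, and Theorem \ref{large} applies. The value $e=0$ gives all modules, so $e=1$. A full standard algebra with one index is a complete discrete valuation algebra. Over such an algebra the essential left ideals are the open ones, so singular and rational modules coincide.
\end{proof}

\end{document}
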